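\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\newcommand{\prob}[1]{{\sf Pr}\left(#1\right)}
\newcommand{\var}[1]{{\sf Var}\left(#1\right)}
\newcommand{\bin}{{\sf Bin}}

\begin{document}

\title{\Large A Short Proof for Online Feedback Vertex Sets in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A feedback vertex set of a graph is a set of vertices that meets every cycle. Chandrasekaran, Karp, Moreno-Centeno and Vempala showed that, for $p=o(1)$, an online algorithm that receives cycles in breadth-first order finds a feedback vertex set of size at most $n-(1-o(1))(1/p)\log(np)$ in $G_{n,p}$ with probability at least $3/4$. We give a short proof of this theorem. Using a coupling familiar from bootstrap percolation, we compare the number of undeleted vertices with a single binomial random variable and apply Chebyshev's inequality once. The proof covers every $p=o(1)$, including bounded average degree, and gives success probability $1-o(1)$.
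\end{abstract}

\section{Introduction}

In the Feedback Vertex Set (FVS) problem, the input is a graph $G$ on a vertex set $V$, and the goal is a smallest set $H\subseteq V$ such that $G-H$ is a forest. This is a hitting set problem whose sets, the cycles of $G$, may be far too many to list. Chandrasekaran, Karp, Moreno-Centeno and Vempala \cite{ckmv} used it as the main example of an \emph{implicit hitting set problem}, in which an algorithm proposes a set $H$ and an oracle either accepts it or exhibits a set that $H$ misses. The algorithm is \emph{online} if it never removes an element from $H$.

The main theorem of \cite{ckmv} concerns the random graph $G_{n,p}$. The algorithm behind it handles cycles in breadth-first search (BFS) order, one level at a time. Its analysis maintains upper and lower bounds on three random quantities by induction over the levels, and then applies results on independent sets in random graphs to the last level.

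We instead examine one vertex at a time and delete it only if it closes a cycle. The analysis rests on one fact: a deleted vertex has at least two neighbors among the vertices that were kept. No quantity has to be followed through the execution. We begin by making the order and the oracle precise.

\subsection{Cycles in Breadth-First Order}

Let $V=\{1,\ldots,n\}$. Given a list $F$ of vertices and a nonempty set $W$ of candidates outside $F$, the \emph{BFS rule} selects a candidate as follows.
\begin{itemize}
\item If some member of $F$ has a neighbor in $W$, take the earliest such member and select its smallest neighbor in $W$.
\item Otherwise, select the smallest vertex of $W$.
\end{itemize}
Starting from the empty list and repeatedly appending the selected vertex, with all unlisted vertices as candidates, gives the usual BFS order of a graph.

On input $H$, the \emph{BFS oracle} lists $G-H$ in this order and stops at the first vertex $v$ that closes a cycle with earlier vertices. It returns such a cycle, written with $v$ last. If there is no such vertex, it accepts $H$.

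\medskip
\noindent{\bf Organization.} The results and their relation to earlier work appear in Section 1.2, and the algorithm in Section 2. Section 3 derives the main theorem from one lemma. Section 4 proves that lemma, followed by a supplementary result on induced trees.

\subsection{Results for Random Graphs}

Throughout, $0<p<1$, $q=1-p$, logarithms are natural, and $o(1)$ refers to $n\to\infty$. The algorithm, called Prune-BFS, is deterministic and runs in polynomial time. It can be run online with at most $n+1$ calls to the BFS oracle.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$. With probability at least $1-p/\eps^2$, Algorithm Prune-BFS returns a feedback vertex set of $G_{n,p}$ of size at most
\[
n-(1-\eps)\,\frac{\log(np)}{\log(1/q)}.
\]
In particular, if $p=o(1)$, the size is at most $n-(1-o(1))(1/p)\log(np)$ with probability $1-o(1)$.
\end{theorem}

This contains Theorem 1 of \cite{ckmv}. The probability $3/4$ stated there corresponds to $\eps=2\sqrt p$. The consequence for the directed random graph $D_{n,p}$, a random orientation of $G_{n,2p}$, follows as in \cite{ckmv}: forgetting the orientations gives an FVS of size at most $n-(1-o(1))\log(2np)/(2p)$.

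The coupling in our proof is not new. It gives each vertex its own infinite sequence of coins, including coins that are never read. We take it from the study of bootstrap percolation by Janson, {\L}uczak, Turova and Vallier \cite[Section 2]{jltv}, who attribute the method to Scalia-Tomba \cite{st}. Our binomial variable is the complementary count to theirs at threshold two. Karp \cite{karp} analyzed ordinary graph search through a similar binomial count. Our contribution is the observation that this count, taken at a single time, already proves Theorem \ref{thm:main}. We prove the coupling in full.

Other routes to the size bound are known. Fernandez de la Vega \cite{vega} obtained an induced tree of the corresponding size in sparse random graphs by tracking a greedy process. If the oracle is disregarded, one can also output the complement of a greedy independent set \cite{gm,mcd}. A short analysis of that algorithm estimates a sum of geometric waiting times with changing parameters. It needs the edges from the next vertex to the chosen set to be unexposed, which fails in BFS order, and the algorithm may delete vertices that lie on no cycle.

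One can also show that every \emph{maximal} solution is large. This idea appears in the work of Bollob\'as and Erd\H{o}s on cliques \cite{be}, and Dhawan et al.\ \cite{dkmmw} recently used it to analyze greedy induced matchings. It applies here because the vertices we keep form a dominating set, and small sets do not dominate $G_{n,p}$ (see, for example, \cite[Lemma 3.1]{plos}). That argument balances an exponential tail estimate against a union bound over all vertex sets of a given size. It loses a term of order $(1/p)\log\log(np)$, and so needs $np$ to be large. The proof of Theorem \ref{thm:main} below has no sum over steps, no union bound and no assumption on $np$.

The algorithm of \cite{ckmv} keeps a single induced tree, although the theorem there does not require this. The same coins recover this feature.

\begin{theorem}\label{thm:tree}
With probability at least $3/4$, the vertices of $G_{n,p}$ kept by Algorithm Prune-BFS contain an induced tree through vertex $1$ with more than $\log(np/5)/\log(1/q)$ vertices.
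\end{theorem}

When $p=o(1)$ and $np\to\infty$, this is again $(1-o(1))(1/p)\log(np)$.

\section{Algorithm}

The algorithm maintains a list $F$ of \emph{survivors} and a set $H$ of deleted vertices. It is a vertex-by-vertex variant of Algorithm Augment-BFS of \cite{ckmv}, and it starts a new tree when the current one cannot grow.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Algorithm Prune-BFS}
\ttfamily
\begin{enumerate}
\item Let $F$ be the empty list and let $H=\emptyset$.
\item While $F\cup H\neq V$:
\begin{enumerate}
\item Select $v$ from $V\setminus(F\cup H)$ by the BFS rule.
\item If $G[F\cup\{v\}]$ has a cycle, add $v$ to $H$.\\
Otherwise, append $v$ to $F$.
\end{enumerate}
\item Return $H$.
\end{enumerate}
\end{minipage}}
\end{center}

There are $n$ iterations, each taking polynomial time. The graph $G[F]$ is always a forest, so the output is an FVS. A cycle found in step 2(b) must pass through $v$. Hence \emph{every deleted vertex has at least two neighbors among the survivors}.

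\medskip
\noindent{\bf Remark 1.} In the oracle model the algorithm reads: while the BFS oracle returns a cycle, add the last vertex of that cycle to $H$. To see the equivalence, note that withdrawing candidates other than the selected one does not affect the BFS rule. So $F$ is at all times an initial segment of the BFS order of $G-H$. Prune-BFS continues along this order until a vertex closes a cycle, and that is the vertex the oracle writes last.

\section{Feedback Vertex Set in Random Graphs}

Let $f_1,\ldots,f_s$ be the final list of survivors. The output has size $n-s$, so we need a lower bound on $s$.

\subsection{Large Set of Survivors}

A vertex has at most one neighbor in a fixed set of $k$ other vertices with probability $q^k+kpq^{k-1}$. The next lemma lets us count as though the first $k$ survivors were a fixed set.

\begin{lemma}\label{lem:coins}
For every integer $k\geq 0$, the graph $G_{n,p}$ can be coupled with a random variable $Z\sim\bin(n,\,q^k+kpq^{k-1})$ so that
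\[
s\geq\min(k+1,\,Z).
\]
\end{lemma}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell=\log(np)/\log(1/q)$. There is nothing to prove if $\ell\leq0$. Otherwise, apply Lemma \ref{lem:coins} with $k=\lfloor\ell\rfloor$. Since $nq^k\geq nq^{\ell}=1/p$,
\[
\E Z\;\geq\; nq^k(1+kp)\;\geq\;\frac1p+k\;>\;\ell .
\]
As $\var{Z}\leq\E Z$, Chebyshev's inequality gives
\[
\prob{Z<(1-\eps)\ell}\;\leq\;\prob{Z<(1-\eps)\E Z}\;\leq\;\frac{1}{\eps^2\,\E Z}\;\leq\;\frac{p}{\eps^2}.
\]
Also $k+1>\ell$, so $s\geq(1-\eps)\ell$ with probability at least $1-p/\eps^2$. For $p=o(1)$, take $\eps=p^{1/3}$ and use $\log(1/q)=(1+o(1))p$.
\end{proof}

\section{Proofs}

\subsection{Large Set of Survivors}

\begin{proof}[Proof of Lemma \ref{lem:coins}]
Give each vertex an infinite sequence of coins, all independent and each showing heads with probability $p$. We generate the graph while the algorithm runs. When $f_j$ is appended, join it to each $v\notin\{f_1,\ldots,f_j\}$ if and only if the $j$-th coin of $v$ shows heads. Steps 2(a) and 2(b) inspect only pairs that meet the current list, and these have already been decided. At termination, decide the pairs inside $H$ with additional independent coins of the same bias.

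Every pair is decided once, by a previously unread coin whose identity depends only on the coins read before it. The resulting graph is therefore distributed as $G_{n,p}$.

Call a vertex \emph{light} if at most one of its first $k$ coins shows heads, whether or not those coins were read. The number $Z$ of light vertices has distribution $\bin(n,\,q^k+kpq^{k-1})$. Suppose that $s\leq k$. A deleted vertex has two neighbors among $f_1,\ldots,f_s$, and both edges came from its own first $k$ coins, so it is not light. Thus every light vertex survives, and $s\geq Z$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{A Single Induced Tree}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Generate the graph as above. Let $t\leq s$ be the largest index such that each of $f_2,\ldots,f_t$ has a neighbor earlier in the list. Then $f_1,\ldots,f_t$ induce a tree, and $f_1=1$. Let $Y_j\sim\bin(n,\,jpq^{j-1})$ count the vertices with exactly one head among their first $j$ coins.

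Suppose that $t\geq j$ and $Y_j>j$. Then some $v\notin\{f_1,\ldots,f_j\}$ has exactly one neighbor in that set, so $v$ cannot be deleted while the list has at most $j$ members. Hence $f_{j+1}$ exists, and $v$ is a candidate when it is selected. By the BFS rule, $f_{j+1}$ has a neighbor in the list, so $t>j$. We conclude that $t=j$ implies $Y_j\leq j$.

Put $m=\log(np/5)/\log(1/q)$. For $1\leq j\leq m$ we have $\E Y_j\geq jnpq^m=5j$. By Markov's inequality,
\[
\prob{t=j}\;\leq\;\prob{Y_j\leq j}\;\leq\;2^j\,\E\,2^{-Y_j}\;\leq\;2^je^{-\E Y_j/2}\;\leq\;(2e^{-5/2})^j\;<\;5^{-j}.
\]
Therefore $\prob{t\leq m}\leq\sum_{j\geq1}5^{-j}=1/4$.
\end{proof}

\section{Conclusion}

The guarantee of \cite{ckmv} follows from the mean and variance of one binomial random variable. The proof of Theorem \ref{thm:main} uses only one property of the BFS rule, namely that it inspects no pair disjoint from the current list of survivors. The same bound therefore holds for depth-first order, for label order, and for every other rule with this property. For large $np$, the largest induced forest of $G_{n,p}$ has about twice as many vertices as we guarantee \cite{vega96,ckmv}, and our argument does not address whether a polynomial-time algorithm can narrow that gap.

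\end{document}
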